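\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[L-embedded duals that lack the $w^*$-FPP]{L-embedded dual spaces that lack the weak$^*$ fixed point property for nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real or complex Banach space, not necessarily separable, whose dual is L-embedded. We prove that $X^*$ lacks the $w^*$-fixed point property if and only if it contains an asymptotically isometric $\ell_1$-basis whose $w^*$-closed convex hull lies in the unit sphere. The fixed point free mapping can then be chosen affine and contractive. This extends the characterization obtained by Casini, Miglierina and Piasecki for the preduals of $\ell_1$. It covers all Lindenstrauss spaces and all preduals of noncommutative $L_1$-spaces. The characterizations by isometries and by subspaces of quotients remain valid for all Lindenstrauss spaces, but they fail for an L-embedded renorming of $\ell_1$.
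\end{abstract}

\subjclass[2020]{Primary 47H09, 47H10; Secondary 46B04, 46B22, 46B25}
\keywords{nonexpansive mappings, $w^*$-fixed point property, Lindenstrauss spaces, L-embedded spaces}

\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space, with closed unit ball $B_X$ and unit sphere $S_X$. A mapping $T$ is \emph{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ on its domain, and \emph{contractive} if this inequality is strict for $x\ne y$. The dual $X^*$ has the \emph{weak$^*$ fixed point property} ($w^*$-FPP) when every nonexpansive self-mapping of a nonempty $w^*$-compact convex subset of $X^*$ has a fixed point. The property depends on the predual: $\ell_1$ has it as the dual of $c_0$ \cite{Kar}, but not as the dual of $c$.

Building on \cite{JP}, Casini, Miglierina and Piasecki determined the real preduals $X$ of $\ell_1$ for which the $w^*$-FPP fails \cite[Theorem 4.1]{CMP17}. This happens exactly when a subsequence $(e^*_{n_k})$ of the standard basis is $w^*$-convergent to a norm-one element $e^*$ with all $e^*(n_k)\ge0$. It is equivalent to ask that the property fail for isometries, or for contractive mappings. It is also equivalent to ask that a quotient of $X$ be, or contain, an isometric copy of a ``bad'' hyperplane
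\[
W_\alpha=\Big\{x\in c:\ \lim_n x(n)=\sum_n\alpha(n)x(n)\Big\},
\]
that is, one with $\|\alpha\|_1=1$ and $\alpha(n)\ge0$ for infinitely many $n$. The same authors later replaced these hyperplanes by spaces of affine functions on a simplex \cite{CMP21}, and showed that subspaces cannot take the place of quotients \cite{CMP22}. These characterizations concern separable Lindenstrauss spaces (spaces whose dual is some $L_1(\mu)$), and they rest on the coordinates of $\ell_1$. For separable $C^*$-algebras there is a characterization by Fendler and Leinert \cite{FL}.

The purpose of this paper is to solve the problem for every space $X$ whose dual is L-embedded. A Banach space $Y$ is \emph{L-embedded} if there is a linear projection $P$ of $Y^{**}$ onto $Y$ with $\|\xi\|=\|P\xi\|+\|\xi-P\xi\|$ for all $\xi\in Y^{**}$. Examples are the spaces $L_1(\mu)$, the preduals of von Neumann algebras and of JBW$^*$-triples, the Hardy space $H^1$, the dual of the disc algebra and the $\ell_1$-sums of reflexive spaces \cite[Chapter IV]{HWW}. Our main result, Theorem \ref{main}, says that an L-embedded dual lacks the $w^*$-FPP if and only if it contains an asymptotically isometric $\ell_1$-basis whose $w^*$-closed convex hull lies in the unit sphere. No restriction is placed on the density of $X$, on the scalars or on the choice of the predual. Such bases were first used to produce fixed point free mappings, on norm closed sets, by Dowling and Lennard \cite{DL}.

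Section \ref{prelim} collects the facts on L-embedded spaces that we need. In Section \ref{suff} we construct fixed point free affine contractive mappings under a condition that makes sense in any dual space. Section \ref{centers} contains the main step for the converse. There we show that, in an L-embedded space $Y$ with the Radon--Nikod\'ym property (RNP), every nonexpansive self-mapping $T$ of a bounded convex set has a \emph{center} in the sense of \cite{GLP}: a point $y\in Y$ with $\|Tx-y\|\le\|x-y\|$ for all $x$. In $\ell_1$ a center is obtained as a coordinatewise limit of approximate fixed points (compare \cite{GK,JP}). The general case is harder, since it includes the fixed point theorem for reflexive spaces recently proved by OpenAI \cite{OAI}. An extension of that theorem to weakly compact sets in spaces with the RNP, presented in a note by Tanaka, is quoted in \cite[Section 6]{Bar}. We claim no novelty for weakly compact domains. We borrow from \cite{OAI} the idea of replacing the inputs of a composite mapping, one at a time, by a common approximate fixed point, and of detecting the resulting increments by norming functionals.

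Section \ref{last} gives the main theorem and its consequences for Lindenstrauss spaces and noncommutative $L_1$-spaces. It ends with an example showing that the conditions of \cite[Theorem 4.1]{CMP17} on isometries and on quotients do not extend to all L-embedded duals.

A sequence $(x_n)$ of unit vectors is an \emph{asymptotically isometric $\ell_1$-basis} if there is a null sequence $(\varepsilon_n)$ in $(0,1)$ such that $\|\sum a_nx_n\|\ge\sum(1-\varepsilon_n)|a_n|$ for all $a\in\ell_1$. A net $(x_i)$ of unit vectors is \emph{L-orthogonal} to a subspace $Z$ if $\|z+x_i\|\to\|z\|+1$ for all $z\in Z$.

\section{Some properties of L-embedded spaces}\label{prelim}

We shall use the following known facts.
\begin{enumerate}
\item[(I)] In a space with the RNP, every nonempty bounded set has nonempty open slices of arbitrarily small diameter. A dual $X^*$ has the RNP if and only if every separable subspace of $X$ has a separable dual \cite{DU}. In that case $B_{X^*}$ is $w^*$-sequentially compact \cite{HJ}.
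\item[(II)] Every separable subspace of $X$ lies in a separable closed subspace $X_0$ such that $X_0^*$ is isometric to a $1$-complemented subspace of $X^*$ \cite{SY}. If $X^*$ is L-embedded, then so is $X_0^*$ \cite[Proposition IV.1.5]{HWW}.
\item[(III)] If $(x_n^*)_{n\ge1}$ is $w^*$-convergent to $x_0^*$, its $w^*$-closed convex hull consists of the sums $\sum_{n\ge0}t_nx_n^*$ with $t_n\ge0$ and $\sum t_n=1$.
\end{enumerate}

Let $Y$ be L-embedded. Then
\begin{equation}\label{L}
\|\xi-z\|=\|P\xi-z\|+\|\xi-P\xi\|\qquad(\xi\in Y^{**},\ z\in Y),
\end{equation}
so the distances from $\xi$ to the points of $Y$ are determined by a vector and a number. Accordingly, we put $\widehat Y=Y\times[0,\infty)\subset Y\oplus_1\mathbb R$, identify $y\in Y$ with $(y,0)$, and define
\[
D\big((y,t),(y',t')\big)=\|y-y'\|+t+t'.
\]
Let $\tau$ be the weakest topology on $\widehat Y$ for which the convex functions $D(\cdot,z)$, $z\in Y$, are continuous. It is weaker than the norm topology. For $0<\lambda\le1$ we have
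\[
D\big(\lambda\omega+(1-\lambda)(y',t'),z\big)=\lambda D\big(\omega,\lambda^{-1}(z-(1-\lambda)y')\big)+(1-\lambda)t'.
\]
Hence convex combinations are separately $\tau$-continuous, and the $\tau$-closure of a convex set is convex.

For a bounded family $\omega_i=(y_i,t_i)$ in $\widehat Y$ and an ultrafilter $\mathcal U$ on its index set, let $\xi$ be the $\sigma(Y^{**},Y^*)$-limit of $(y_i)$ along $\mathcal U$, and put
\[
\Lambda(\omega_i)=\Big(P\xi,\ \|\xi-P\xi\|+\lim_{\mathcal U}t_i\Big).
\]
For nets, $\mathcal U$ is taken to contain the tails. For sequences, $\mathcal U$ is a fixed free ultrafilter.

\begin{lem}\label{limit}
Let $Y$ be L-embedded.
\begin{enumerate}
\item[(a)] $D(\Lambda(\omega_i),z)\le\lim_{\mathcal U}D(\omega_i,z)$ for all $z\in Y$. For bounded sequences in $Y$, $\|\Lambda(x_n)-\Lambda(x_n')\|\le\lim_{\mathcal U}\|x_n-x_n'\|$.
\item[(b)] For every $J\in\mathcal U$, $\Lambda(\omega_i)$ lies in the $\tau$-closure of $\conv\{\omega_i:i\in J\}$.
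\item[(c)] A family of bounded $\tau$-closed convex sets with the finite intersection property has nonempty intersection.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{L} and the $w^*$-lower semicontinuity of the norm of $Y^{**}$.

For (b), put $y=P\xi$, $s=\|\xi-y\|$ and $t=\lim_{\mathcal U}t_i$. Let $N$ be a convex $w^*$-neighborhood of $\xi$ and let $\varepsilon>0$. The $w^*$-closure of
\[
A=\conv\{y_i: i\in J,\ y_i\in N,\ |t_i-t|<\varepsilon\}
\]
contains $\xi$, so $\dist(y,A)\le s$ by the separation theorem. Thus $\conv\{\omega_i:i\in J\}$ contains a pair $(y',t')$ with $y'\in N$, $\|y'-y\|<s+\varepsilon$ and $|t'-t|<\varepsilon$. Along the net indexed by $(N,\varepsilon)$ we have, for every $z\in Y$,
\[
\|y-z\|+s=\|\xi-z\|\le\liminf\|y'-z\|\le\limsup\|y'-z\|\le\|y-z\|+s .
\]
So this net is $\tau$-convergent to $(y,s+t)$.

For (c), fix one member of the family and choose a point in the intersection of each finite subfamily containing it. By (b), the value of $\Lambda$ at this net lies in every member.
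\end{proof}

The next lemma is essentially known (see \cite{Pf}).

\begin{lem}\label{basis}
\textup{(a)} In any Banach space, let a net of unit vectors be contained in a subspace $Z$ and L-orthogonal to $Z$, and let $x_0\in S_Z$. Then one can choose successive terms $x_1,x_2,\dots$ of the net, each as late as desired, such that
\begin{equation}\label{ai}
\Big\|\sum_{n\ge0}a_nx_n\Big\|\ge(1-4^{-m})\Big\|\sum_{n<m}a_nx_n\Big\|+\sum_{n\ge m}(1-4^{-n})|a_n|\qquad(m\ge1,\ a\in\ell_1).
\end{equation}

\textup{(b)} Every asymptotically isometric $\ell_1$-basis $(x_n)$ in an L-embedded space $Y$ is L-orthogonal to $Y$.
\end{lem}

\begin{proof}
(a) Put $\delta_k=4^{-k}/2$. By compactness of finite-dimensional balls, we can choose $x_k$ so that $\|z+ax_k\|\ge(1-\delta_k)(\|z\|+|a|)$ for all scalars $a$ and all $z\in\spn\{x_0,\dots,x_{k-1}\}$. Iterating, and using $\prod_{k\ge n}(1-\delta_k)\ge1-4^{-n}$, we get \eqref{ai}.

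(b) Let $(y,t)=\Lambda(x_n)$ and $\varepsilon>0$. By Lemma \ref{limit}(b), there are convex combinations of arbitrarily late terms within distance $t+\varepsilon$ of $y$. Two late combinations with disjoint supports are at distance almost $2$, so $t\ge1$. By Lemma \ref{limit}(a), $\|y\|+t\le1$. Hence $(y,t)=(0,1)$ and $\lim_{\mathcal U}\|x_n-z\|\ge\|z\|+1$. This holds for every free ultrafilter $\mathcal U$.
\end{proof}

The following result takes care of the duals without the RNP.

\begin{prop}\label{noRNP}
If $X^*$ is L-embedded and lacks the RNP, then $X$ has a separable closed subspace $X_0$ whose dual contains a sequence $(x_n^*)_{n\ge0}$ that is isometrically equivalent to the standard basis of $\ell_1$ and $w^*$-convergent to $x_0^*$.
\end{prop}

\begin{proof}
By (I) and (II) there is a separable $X_0\subset X$ such that $Y=X_0^*$ is L-embedded and nonseparable. We claim that for every separable subspace $Z_1\subset Y$ there is $w\ne0$ with $\|z+w\|=\|z\|+\|w\|$ for all $z\in Z_1$.

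Given a separable $Z_k$, consider the topology on $B_Y$ generated by the $w^*$-topology and the functions $\|\cdot-z\|$, $z\in Z_k$. It has a countable base. Let $Z_{k+1}$ be spanned by $Z_k$ and a countable dense set for this topology. Let $Z$ be the norm closure of $\bigcup_kZ_k$, and take $v\in B_Y\setminus Z$. A diagonal choice gives $z_k\in B_Z$ such that $z_k\to v$ in the $w^*$-topology and $\|z_k-z\|\to\|v-z\|$ for all $z\in Z$.

Let $\xi\in Y^{**}$ be a $\sigma(Y^{**},Y^*)$-cluster point of $(z_k)$, and put $y=P\xi$, $t=\|\xi-y\|$ and $w=v-y$. The restriction of $\xi$ to $X_0$ is $v$, so
\[
\|v-z\|\le\|\xi-z\|=\|y-z\|+t\qquad(z\in Y).
\]
For $z\in Z$ equality holds, by lower semicontinuity. The choice $z=y$ gives $\|w\|\le t$. It follows that $\|w\|=t$ and
\[
\|(y-z)+w\|=\|y-z\|+\|w\|\qquad(z\in Z).
\]
Here $t>0$, since otherwise $v=y=\xi$ would be a weak cluster point of a sequence in $Z$. Equality in the triangle inequality passes to positive multiples of the two vectors. Hence $\|n^{-1}(y+nz)+w\|=\|n^{-1}(y+nz)\|+\|w\|$ for $z\in Z$, and the claim follows on letting $n\to\infty$.

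By transfinite induction, $Y$ contains a family isometrically equivalent to the standard basis of $\ell_1(\omega_1)$. This is an uncountable subset of the compact metrizable space $(B_Y,w^*)$, so one of its members is the limit of a sequence of other, distinct, members.
\end{proof}

\section{A sufficient condition for the lack of the weak$^*$ fixed point property in an arbitrary dual space}\label{suff}

The right shift on an asymptotically isometric $\ell_1$-basis need not be nonexpansive. We correct this by composing it with a stochastic matrix.

\begin{thm}\label{sufficient}
Let $X_0$ be a closed subspace of a Banach space $X$, and let $(x_n^*)_{n\ge1}\subset X_0^*$ be $w^*$-convergent to $x_0^*$. Suppose that $\conv\{x_n^*:n\ge0\}\subset S_{X_0^*}$ and that $(x_n^*)$ is L-orthogonal to $\spn\{x_n^*:n\ge0\}$. Then some nonempty $w^*$-compact convex subset of $X^*$ admits an affine contractive self-mapping without fixed points.
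\end{thm}

\begin{proof}
After passing to a subsequence, $(x_n^*)_{n\ge0}$ satisfies \eqref{ai}. For $i,n\ge0$ put
\[
p_{in}=4^{-\max\{i,n\}}\quad(i\ne n),\qquad p_{ii}=1-\big(i+\tfrac13\big)4^{-i}.
\]
Every row has sum $1$, $p_{ii}\ge2/3$, and $\prod_ip_{ii}>0$. We first show that every nonzero real $a\in\ell_1$ with $\sum_ia_i=0$ satisfies
\begin{equation}\label{contr}
\sum_n\Big|\sum_ia_ip_{in}\Big|<\Big\|\sum_ia_ix_i^*\Big\|.
\end{equation}
The left side equals $\sum_ia_i\gamma_i$, where $\gamma_i=\sum_np_{in}g_n$ for suitable signs $g_n=\pm1$. If all the signs agree, it is $0$, while the right side is positive by \eqref{ai}. Otherwise let $m\ge1$ be the first index with $g_m\ne g_0$. For every $i$,
\[
|\gamma_i|\le1-2\min\{p_{i0},p_{im}\}\le1-2\cdot4^{-\max\{i,m\}}.
\]
For $i<m$, the number $\gamma_i=g_0+\sum_{n\ge m}4^{-n}(g_n-g_0)$ does not depend on $i$. Since the convex hull lies in the sphere, separating positive and negative coefficients gives $|\sum_{i<m}a_i|\le\|\sum_{i<m}a_ix_i^*\|$. Therefore
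\[
\sum_ia_i\gamma_i\le(1-2\cdot4^{-m})\Big\|\sum_{i<m}a_ix_i^*\Big\|+\sum_{i\ge m}(1-2\cdot4^{-i})|a_i|,
\]
and \eqref{contr} follows from \eqref{ai}.

Let $C$ be the set of those $x^*\in B_{X^*}$ whose restriction to $X_0$ has the form $\sum_{i\ge0}t_ix_i^*$ with $t_i\ge0$ and $\sum t_i=1$. By (III), $C$ is convex and $w^*$-compact. By \eqref{ai}, the coefficients $t_i$ are unique. Let $\widetilde x_n^*\in C$ be a norm-one extension of $x_n^*$, and define
\[
Tx^*=\sum_{n\ge0}\Big(\sum_{i\ge0}t_ip_{in}\Big)\widetilde x^*_{n+1}.
\]
Then $T:C\to C$ is affine. It is contractive, by \eqref{contr} and because points with the same restriction have the same image. The coefficients of a fixed point would satisfy $t_{n+1}=\sum_it_ip_{in}$. Then $t_1>0$ and $t_{n+1}\ge p_{nn}t_n$, so $(t_n)$ would not tend to $0$.
\end{proof}

\begin{rem}\label{bad}
For a bad $W_\alpha$ we have $W_\alpha^*=\ell_1$, and the standard basis is $w^*$-convergent to $\alpha$ (see \cite{CMP15}; the complex case is the same). The basis vectors with $\alpha(n)\ge0$ satisfy the assumptions of Theorem \ref{sufficient}. Moreover, the dual of a quotient of $X$ is a $w^*$-closed subspace of $X^*$. Hence $X^*$ lacks the $w^*$-FPP whenever a quotient of $X$ contains a bad $W_\alpha$. In particular, separability is not needed in Theorems 3.2 and 3.7 of \cite{CMP17}.
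\end{rem}

\section{Centers of nonexpansive mappings in L-embedded spaces}\label{centers}

\begin{thm}\label{center}
Let $Y$ be an L-embedded space with the RNP, let $C\subset Y$ be nonempty, bounded and convex, and let $T:C\to C$ be nonexpansive. Then there are $y\in Y$, $t\ge0$ and a net $(x_i)$ in $C$ such that
\[
\|Tx-y\|\le\|x-y\|\quad(x\in C),\qquad\lim_i\|x_i-z\|=\|y-z\|+t\quad(z\in Y).
\]
\end{thm}

\begin{proof}
We regard $Y$ as a real space. In Steps 1 and 2 we pass from $T$ to a nonexpansive self-mapping $R$ of a minimal set $K\subset Y$, which may lie outside $C$. Step 3 provides a substitute for weak compactness of $K$. Steps 4--6 show that $K$ is a single point.

\medskip
\textbf{Step 1.} \textit{A set-valued extension of $T$.} Let $\Omega$ be the $\tau$-closure of $C$ in $\widehat Y$. It is bounded and convex. For $\omega=(y,t)\in\Omega$ we have $\dist(y,C)\le t$, so we may define
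\begin{align*}
\Phi_\omega(z)&=\inf_{\varepsilon>0}\ \sup\{\|Tx-z\|:x\in C,\ \|x-y\|<t+\varepsilon\}\qquad(z\in Y),\\
\mathcal T(\omega)&=\{\omega'\in\widehat Y:D(\omega',z)\le\Phi_\omega(z)\text{ for all }z\in Y\}.
\end{align*}
The set $\mathcal T(\omega)$ is bounded, convex and $\tau$-closed, and $Tx\in\mathcal T(x)$ for $x\in C$. Comparing the balls in the definition of $\Phi$, we see that for a net $(\omega_i)$ in $\Omega$,
\begin{equation}\label{usc}
\limsup_iD(\omega_i,y)\le t\quad\Longrightarrow\quad\limsup_i\Phi_{\omega_i}(z)\le\Phi_{\omega}(z)\quad(z\in Y).
\end{equation}
Since $T$ is nonexpansive,
\begin{equation}\label{one}
D(\omega',Tx)\le\Phi_\omega(Tx)\le D(\omega,x)\qquad(\omega'\in\mathcal T(\omega),\ x\in C).
\end{equation}
Let $\omega_k=(y_k,t_k)\in\Omega$ and $\omega_k'=(y_k',t_k')\in\mathcal T(\omega_k)$ for $k=1,2$. If $x\in C$ and $\|x-y_2\|<t_2+\varepsilon$, then \eqref{one} gives $\|Tx-y_1'\|+t_1'\le D(\omega_1,\omega_2)+\varepsilon$. Hence
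\begin{equation}\label{two}
D(\omega_1',\omega_2')\le\Phi_{\omega_2}(y_1')+t_1'\le D(\omega_1,\omega_2).
\end{equation}
Taking $\omega_1=\omega_2$ and $\omega_1'=\omega_2'$, we see that $\mathcal T$ does not increase the second coordinate.

Call $A\subset\Omega$ \emph{invariant} if $\mathcal T(\omega)\cap A\ne\emptyset$ for all $\omega\in A$. The $\tau$-closure of a convex invariant set $A$ is invariant. Indeed, let $\omega_i\to\omega$ with $\omega_i\in A$, and choose $\omega_i'\in\mathcal T(\omega_i)\cap A$. By Lemma \ref{limit} and \eqref{usc}, $\Lambda(\omega_i')$ belongs both to the closure of $A$ and to $\mathcal T(\omega)$. In particular, $\Omega$ is invariant.

\medskip
\textbf{Step 2.} \textit{The set $K$ and the mapping $R$.} Consider a chain of nonempty $\tau$-closed convex invariant sets $A$. Its intersection is nonempty and invariant, by Lemma \ref{limit}(c) applied to the sets $A$ and to the sets $\mathcal T(\omega)\cap A$. So there is a minimal nonempty $\tau$-closed convex invariant set $\Omega_0\subset\Omega$. By Step 1, every nonempty convex invariant $A\subset\Omega_0$ is $\tau$-dense in $\Omega_0$. In particular,
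\begin{equation}\label{dense}
\inf\{\|y'-y\|+t':(y',t')\in A\}\le t\qquad\text{for all }(y,t)\in\Omega_0 .
\end{equation}

Let $t_*$ be the infimum of the second coordinate on $\Omega_0$. We show that it is attained. The sets $A_k=\{(y,t)\in\Omega_0:t\le t_*+2^{-k}\}$ are nonempty, convex and invariant. By \eqref{dense} we can choose successively $(y_k,t_k)\in A_k$ with
\[
\|y_{k+1}-y_k\|<t_k-t_{k+1}+2^{-k}\le2^{1-k}.
\]
These pairs converge in norm. Thus the bounded closed convex set
\[
K=\{y\in Y:(y,t_*)\in\Omega_0\}
\]
is nonempty. For $y\in K$ choose an element of $\mathcal T(y,t_*)\cap\Omega_0$. It has the form $(Ry,t_*)$ with $Ry\in K$. By \eqref{two}, $R:K\to K$ is nonexpansive, and by \eqref{one},
\[
\|Ry-Tx\|\le\|y-x\|\qquad(y\in K,\ x\in C).
\]
If $K=\{y\}$, then $Ry=y$ and $(y,t_*)\in\Omega$, which is the assertion of the theorem. So suppose from now on that $d=\diam K>0$.

By \eqref{dense}, every nonempty convex subset of $K$ that $R$ maps into itself is norm dense in $K$. Hence $\conv R(K)$ is dense in $K$. Also $K$ is separable, because the smallest such subset containing a given point is separable. Fix a dense sequence $(z_l)$ in $K$.

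\medskip
\textbf{Step 3.} \textit{An approximation principle.} Call a nonempty class $\mathcal G$ of sequences in $K$ \emph{stable} if
\begin{enumerate}
\item[(i)] $(Rx_j)\in\mathcal G$ whenever $(x_j)\in\mathcal G$;
\item[(ii)] given members $(x^k_j)_j$ of $\mathcal G$, $k=1,2,\dots$, there are indices $j_k\ge k$ such that $\mathcal G$ contains every sequence $(w_m)$ with $w_m\in\conv\{x^k_{j_k}:k\ge m\}$.
\end{enumerate}
We claim that \emph{if $\mathcal G$ is stable, $u\in K$ and $\varepsilon>0$, then $\limsup_j\|x_j-u\|<\varepsilon$ for some $(x_j)\in\mathcal G$.}

Let $A$ be the set of those $(y,t)\in\Omega_0$ for which some $(x_j)\in\mathcal G$ satisfies
\begin{equation}\label{witness}
\limsup_j\|x_j-y\|+t_*\le t .
\end{equation}
The set $A$ is convex. To see this, apply (ii) to two such sequences taken alternately, and use $w_m=\lambda x^{2m}_{j_{2m}}+(1-\lambda)x^{2m+1}_{j_{2m+1}}$.

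Next, for every $(x_j)\in\mathcal G$ there is $\omega'\in A$ with
\begin{equation}\label{minor}
D(\omega',z)\le\limsup_j\|x_j-z\|+t_*\qquad(z\in Y).
\end{equation}
Indeed, apply (ii) with all members equal to $(x_j)$, and let $\omega'=(y',t')$ be the value of $\Lambda$ at the sequence $((x_{j_k},t_*))_k$. By Lemma \ref{limit}, $\omega'\in\Omega_0$, \eqref{minor} holds, and there are $w_m\in\conv\{x_{j_k}:k\ge m\}$ with $\|w_m-y'\|+t_*<t'+1/m$. So $\omega'\in A$. In particular, $A\ne\emptyset$.

The set $A$ is also invariant. If $(y,t)\in A$ and $(x_j)\in\mathcal G$ satisfy \eqref{witness}, then by \eqref{usc}
\[
\limsup_j\|Rx_j-z\|+t_*\le\limsup_j\Phi_{(x_j,t_*)}(z)\le\Phi_{(y,t)}(z).
\]
So \eqref{minor}, applied to $(Rx_j)$, gives a point of $\mathcal T(y,t)\cap A$.

Now \eqref{dense} gives $(y,t)\in A$ with $\|y-u\|+t<t_*+\varepsilon$, and the sequence in \eqref{witness} proves the claim.

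\medskip
\textbf{Step 4.} \textit{The Goebel--Karlovitz lemma holds in $K$.} By the contraction principle there are $q_j\in K$ with $\|Rq_j-q_j\|\to0$. The function $r(z)=\limsup_j\|q_j-z\|$ is convex and continuous on $K$, and $r(Rz)\le r(z)$. Its nonempty sublevel sets are therefore closed and dense, so $r$ is a constant $\rho\le d$.

The class of sequences $(x_j)$ in $K$ with $\limsup_j\|x_j-z\|\le\rho$ for all $z\in K$ is stable. Property (i) holds because $\conv R(K)$ is dense. For (ii), choose $j_k$ with $\|x^k_{j_k}-z_l\|\le\rho+1/k$ for $l\le k$. By Step 3, $\|u-z\|\le\rho$ for all $u,z\in K$. Thus $\rho=d$.

Passing to a subsequence, we may assume that $q_j-\frac1j\sum_{l\le j}z_l$ has norm greater than $d-j^{-2}$. Let $f_j\in S_{Y^*}$ norm this vector. Since $f_j(q_j-z_l)\le d$ for every $l$, we get $f_j(q_j-z_l)>d-1/j$ for $l\le j$. Hence
\begin{equation}\label{norming}
\lim_jf_j(q_j-z)=d\qquad(z\in K).
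\end{equation}

\medskip
\textbf{Step 5.} \textit{A bounded set of increments.} We use two kinds of mappings $G:K\times K\to K$. The first is $G(x,q)=Rx$, of \emph{weight} $1$. The second is
\[
G(x,q)=\lambda x+\mu b+\nu q\qquad(b\in K,\ \lambda>0,\ \mu,\nu\ge0,\ \lambda+\mu+\nu=1),
\]
of weight $\lambda$. Let $\mathcal F$ be the set of finite words in these mappings. A word $F=G_1\cdots G_m$ acts by $F(\cdot,q)=G_1(\cdot,q)\circ\dots\circ G_m(\cdot,q)$, and its weight $p$ is the product of the weights of its letters. A letter of weight $\lambda$ is $\lambda$-Lipschitz in the first variable and satisfies
\[
\|G(x',q)-x\|\le\lambda\|x'-x\|+(1-\lambda)d+\|Rx-x\|\qquad(x,x',q\in K).
\]
By induction on $m$,
\begin{equation}\label{word}
\|F(x,q)-F(x',q)\|\le p\|x-x'\|,\qquad\|F(x,q)-x\|\le(1-p)d+m\|Rx-x\|.
\end{equation}
With $\Lambda$ always taken with respect to $n$, define
\[
v_F(x)=\frac1p\Big[\Lambda\big(F(x,q_n)\big)-\Lambda\big(F(q_n,q_n)\big)\Big]\in Y\oplus_1\mathbb R,
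\]
and let $V=\{v_F(x):F\in\mathcal F,\ x\in K\}$. By \eqref{word} and Lemma \ref{limit}(a), each $v_F$ is nonexpansive and $\|v_F(x)\|\le d$. We claim that
\begin{equation}\label{far}
\liminf_j\|v_F(q_j)-v\|\ge d\qquad(F\in\mathcal F,\ v\in V).
\end{equation}

Consider the norm-one functionals $\psi_j(y,t)=f_j(y)-t$ on $Y\oplus_1\mathbb R$. For $\omega=(y,t)\in\widehat Y$ put
\[
e_j(\omega)=f_j(q_j)-\psi_j(\omega)=f_j(q_j-y)+t\le D(\omega,q_j).
\]
Suppose that $\omega=\Lambda(x_n)$ for a sequence in $K$. By Lemma \ref{limit}, $D(\omega,q_j)\le d$ and $\dist(y,K)\le t$. Together with \eqref{norming}, this gives $e_j(\omega)\to d$. Every $v\in V$ is a multiple of a difference of two such points, so $\psi_j(v)\to0$. On the other hand, by \eqref{word} and Lemma \ref{limit}(a),
\begin{align*}
p\,\psi_j(v_F(q_j))&=e_j\big(\Lambda(F(q_n,q_n))\big)-e_j\big(\Lambda(F(q_j,q_n))\big)\\
&\ge e_j\big(\Lambda(F(q_n,q_n))\big)-(1-p)d-m\|Rq_j-q_j\|.
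\end{align*}
The last expression tends to $pd$, which proves \eqref{far}.

\medskip
\textbf{Step 6.} \textit{The contradiction.} The space $Y\oplus_1\mathbb R$ has the RNP. So there are a norm-one functional $\varphi$ and a number $\theta$ such that the slice $\{v\in V:\varphi(v)>\theta\}$ is nonempty and has diameter less than $d$. Put $g_F=\varphi\circ v_F$ and
\[
\mathcal G=\Big\{(x_j)\subset K:\ \limsup_jg_F(x_j)\le\theta\ \text{ for all }F\in\mathcal F\Big\}.
\]
By \eqref{far}, $(q_j)\in\mathcal G$. We shall show that $\mathcal G$ is stable. Since each $g_F$ is $1$-Lipschitz, Step 3 will then give $g_F(u)\le\theta$ for all $F\in\mathcal F$ and $u\in K$. This is impossible, because the slice is nonempty.

If $F'(x,q)=F(Rx,q)$, then $v_{F'}(x)=v_F(Rx)$, because $\|Rq_n-q_n\|\to0$. This gives (i).

For (ii), note first that $\{g_F:F\in\mathcal F\}$ is separable in the supremum norm. Indeed, once the length of $F$ and the kind of each letter are fixed, $g_F$ depends continuously, in that norm, on the parameters $b,\lambda,\mu,\nu$ of the letters, and $K$ is separable. Let $(g_{F_i})$ be a dense sequence.

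For $x_1,\dots,x_k\in K$ and $\lambda_1,\dots,\lambda_k\ge0$ with $\sum\lambda_l\le1$, put
\[
h_F^k=\frac1p\,\varphi\Big[\Lambda\Big(F\big(q_n+\textstyle\sum_{l\le k}\lambda_l(x_l-q_n),\,q_n\big)\Big)-\Lambda\big(F(q_n,q_n)\big)\Big],\qquad h^0_F=0 .
\]
This quantity is $d$-Lipschitz in $(\lambda_l)$ for the $\ell_1$-norm. It equals $g_F(\sum\lambda_lx_l)$ when $\sum\lambda_l=1$. If $\lambda_k=0$, then $h_F^k=h_F^{k-1}$. If $\lambda_k>0$, then
\begin{equation}\label{switch}
h_F^k-h_F^{k-1}=\lambda_k\,g_{F'}(x_k),
\end{equation}
where
\[
F'(x,q)=F\Big(q+\sum_{l<k}\lambda_l(x_l-q)+\lambda_k(x-q),\,q\Big).
\]
Here $F'$ is a word of weight $\lambda_kp$ that does not depend on $x_k$.

Let members $(x^k_j)_j$ of $\mathcal G$ be given, and suppose that $x_l=x^l_{j_l}$ has been chosen for $l<k$. Apply \eqref{switch} and the definition of $\mathcal G$ at the points of a sufficiently fine finite net in the set of admissible $(\lambda_1,\dots,\lambda_k)$. We find $j_k\ge k$ such that, with $x_k=x^k_{j_k}$,
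\[
h^k_{F_i}-h^{k-1}_{F_i}\le\lambda_k\theta+2^{-k}\qquad\text{for all $i\le k$ and all admissible }(\lambda_1,\dots,\lambda_k).
\]
Adding these inequalities over $k\ge m$, we obtain $g_{F_i}(w)\le\theta+2^{1-m}$ whenever $i\le m$ and $w\in\conv\{x_k:k\ge m\}$. As $(g_{F_i})$ is dense, (ii) follows.
\end{proof}

\section{The case of L-embedded duals}\label{last}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a real or complex Banach space such that $X^*$ is L-embedded. The following are equivalent.
\begin{enumerate}
\item $X^*$ lacks the $w^*$-FPP for nonexpansive mappings.
\item $X^*$ lacks the $w^*$-FPP for affine contractive mappings.
\item $X^*$ contains an asymptotically isometric $\ell_1$-basis whose $w^*$-closed convex hull is contained in $S_{X^*}$.
\item There are an asymptotically isometric $\ell_1$-basis $(x_n^*)$ in $X^*$ and a sequence $(x_m)$ in $B_X$ such that $\re x_n^*(x_m)\ge1-4^{-m}$ for all $m,n\ge1$.
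\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial. For $(3)\Rightarrow(4)$, separate the $w^*$-closed convex hull from $(1-4^{-m})B_{X^*}$ by an element $x_m\in S_X$.

$(4)\Rightarrow(2)$. By (II) there is a separable closed subspace $X_0\subset X$ that contains all $x_m$, is $1$-norming for the span of $(x_n^*)$, and has an L-embedded dual. The restrictions of the $x_n^*$ to $X_0$ form an asymptotically isometric $\ell_1$-basis, which is L-orthogonal to $X_0^*$ by Lemma \ref{basis}(b). The vectors $x_m$ show that its $w^*$-closed convex hull lies in $S_{X_0^*}$. Apply Theorem \ref{sufficient} to a $w^*$-convergent subsequence.

$(1)\Rightarrow(3)$. Suppose first that $X^*$ lacks the RNP. Take norm-one extensions to $X$ of the functionals given by Proposition \ref{noRNP}. They are isometrically equivalent to the basis of $\ell_1$. By (III), every element of their $w^*$-closed convex hull has a restriction of norm one. So (3) holds.

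Suppose now that $X^*$ has the RNP, and let $T$ be a fixed point free nonexpansive self-mapping of a nonempty $w^*$-compact convex set $C$. By Zorn's lemma we may assume that $T$ maps no smaller set of this kind into itself. Let $y$, $t$ and $(x_i)$ be given by Theorem \ref{center}. The sets $\{x^*\in C:\|x^*-y\|\le r\}$ are $w^*$-compact, convex and mapped into themselves, so each of them is empty or equal to $C$. Hence $\|x^*-y\|$ is constant on $C$, and its value is $\lim_i\|x_i-y\|=t$. Since $T$ has no fixed point, $t>0$. Thus $t^{-1}(C-y)$ is a $w^*$-compact convex subset of $S_{X^*}$. It contains the net $t^{-1}(x_i-y)$, which is L-orthogonal to $X^*$. Lemma \ref{basis}(a) now gives (3).
\end{proof}

For Lindenstrauss spaces we obtain \cite[Theorem 4.1]{CMP17} without separability and for both scalar fields. Call $W_\alpha$ \emph{positive} if $\alpha\ge0$ and $\|\alpha\|_1=1$. Positive hyperplanes are bad.

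\begin{cor}\label{lind}
Let $X$ be a real or complex Lindenstrauss space. The conditions of Theorem \ref{main} are equivalent to each of the following.
\begin{enumerate}
\item[(5)] $X^*$ lacks the $w^*$-FPP for isometries.
\item[(6)] A quotient of $X$ contains an isometric copy of a positive $W_\alpha$.
\end{enumerate}
If $X^*=\ell_1(\Gamma)$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(7)] There are distinct $\gamma_n\in\Gamma$ and unimodular scalars $\lambda_n$ such that $(\lambda_ne^*_{\gamma_n})$ is $w^*$-convergent to a norm-one element $e^*$ with $\overline{\lambda_n}e^*(\gamma_n)\ge0$ for all $n$.
\item[(8)] A quotient of $X$ is isometric to a positive $W_\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly $(5)\Rightarrow(1)$ and $(8)\Rightarrow(6)$, and $(6)\Rightarrow(1)$ by Remark \ref{bad}. Assume first that $X^*=\ell_1(\Gamma)$.

$(4)\Rightarrow(7)$. This is a condensed form of the selection argument in \cite{CMP17}. For $x^*\in B_{X^*}$ put $h(x^*)=\sum_{m\ge1}2^m(1-\re x^*(x_m))\in[0,\infty]$. The set $H=\{h\le2\}$ is a $w^*$-compact convex subset of $S_{X^*}$. Let $\Gamma_0$ be the set of those $\gamma$ for which $H$ contains a unimodular multiple of $e^*_\gamma$. The function $h$ preserves countable convex combinations, and $h(x_n^*)\le1$. By Markov's inequality, $\sum_{\gamma\notin\Gamma_0}|x_n^*(\gamma)|\le1/2$ for every $n$. If $\Gamma_0$ were finite, a subsequence of $(x_n^*)$ would have diameter less than $3/2$, which is impossible. So, by (I), $H$ contains a $w^*$-convergent sequence $(\lambda_ne^*_{\gamma_n})$ with distinct $\gamma_n$. Its limit $e^*$ lies in $H$, so $\|e^*\|=1$ and $\|e^*+\lambda_ne^*_{\gamma_n}\|=2$. This gives (7).

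$(7)\Rightarrow(5),(8)$. We argue as in \cite{CMP17}. Put $u_n^*=\lambda_ne^*_{\gamma_n}$ for $n\ge1$. After discarding one term if necessary, we may assume that $e^*$ does not vanish identically outside $\{\gamma_n\}$. Let $u_0^*$ be the normalization of that part of $e^*$. Then $(u_n^*)_{n\ge0}$ is isometrically equivalent to the basis of $\ell_1$, and it is $w^*$-convergent to $\sum_{n\ge0}\alpha(n)u_n^*$ for a probability vector $\alpha$. By (III), its countable convex combinations form a $w^*$-compact set, on which the right shift is a fixed point free isometry.

Moreover, $Qx=(u_n^*(x))_{n\ge0}$ defines an operator $Q:X\to W_\alpha$ of norm at most one. Every $f\in W_\alpha^*$ has the form $f(x)=\sum a_nx(n)$ with $a\in\ell_1$, and then $\|f\|\le\|a\|_1=\|Q^*f\|$. So $Q^*$ is an isometry, which gives (8).

If $X^*$ is not of the form $\ell_1(\Gamma)$, it contains $L_1[0,1]$ isometrically, and (5) holds by Alspach's example \cite{Als}. Also $X^*$ lacks the RNP. The preceding paragraph, applied to the sequence from Proposition \ref{noRNP}, shows that some quotient $X_0/N$ of a subspace $X_0\subset X$ is isometric to a positive $W_\alpha$. Since $X_0/N\subset X/N$, (6) holds as well.
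\end{proof}

Condition (8) cannot be included for all Lindenstrauss spaces, since every separable quotient of $\ell_\infty$ is reflexive. The next criterion also applies to all Lindenstrauss spaces and, for instance, to every predual of the trace class.

\begin{cor}\label{vN}
Let $X^*$ be isometric to the predual of a von Neumann algebra $M$. Then $X^*$ has the $w^*$-FPP if and only if every $w^*$-compact convex subset of $S_{X^*}$ is weakly compact. The same holds if $X^*$ is a real $L_1$-space.
\end{cor}

\begin{proof}
The hull in Theorem \ref{main}(3) is not weakly compact. Conversely, let $C\subset S_{X^*}$ be convex and $w^*$-compact, but not weakly compact. We verify (3). By the proof of Theorem \ref{main} we may assume that $X^*$ has the RNP.

The closure of $C$ in $(X^{***},\sigma(X^{***},X^{**}))$ is not contained in $X^*$. So Lemma \ref{limit}(b) gives $y\in X^*$, $t>0$ and a net $(z_i)$ in $C$ that is $\tau$-convergent to $(y,t)$. In particular, $\|y\|+t=1$. By Lemma \ref{basis}(a) and (I), we can extract terms $z_n$, $w^*$-convergent to some $z_0\in C$, such that $\|z_n-y\|\to t$ and $\phi_n=(z_n-y)/\|z_n-y\|$ is an asymptotically isometric $\ell_1$-basis. Its $w^*$-limit is $\phi_0=(z_0-y)/t$.

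Separating $C$ from the open unit ball, we get $u\in B_M$ that equals $1$ on $C$. Since $1-\re y(u)\ge t$, we have $\phi_n(u)\to1$ and $\phi_0(u)=1$. Let $u=v|u|$ be the polar decomposition. Then $u$ is the midpoint of $v$ and $v(2|u|-1)$, both in $B_M$. Hence $\phi_n(v)\to1$ and $\phi_0(v)=1$.

In the standard representation of $M$, write $\phi_n(x)=\langle xa_n,b_n\rangle$ with unit vectors $a_n,b_n$. (For real $L_1(\mu)$, let $M=L_\infty(\mu)$ act on $L_2(\mu)$.) Then $\|va_n-b_n\|\to0$ and $\|a_n-v^*va_n\|\to0$. For large $n$ put $a_n'=v^*va_n/\|va_n\|$ and $\psi_n(x)=\langle xa_n',va_n'\rangle$. We have $\|\psi_n\|=\psi_n(v)=1$ and $\|\psi_n-\phi_n\|\to0$. So a tail of $(\psi_n)$ is an asymptotically isometric $\ell_1$-basis with $w^*$-limit $\phi_0$. By (III), every element of its $w^*$-closed convex hull takes the value $1$ at $v$.
\end{proof}

Conditions (5), (6) and (8) cannot be added to Theorem \ref{main}, even when $X^*$ is isomorphic to $\ell_1$.

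\begin{example}\label{ex}
\emph{There is a renorming $X$ of real $c$ such that $X^*$ is L-embedded and lacks the $w^*$-FPP, $X^*$ has the $w^*$-FPP for isometries, and no quotient of $X$ contains an isometric copy of a predual of $\ell_1$.}

Index the basis of $\ell_1=c^*$ by $n\ge0$, so that $e_n^*\to e_0^*$ in the $w^*$-topology. For $a\in\ell_1$ put
\[
Ba=(2^{-n}a_n)_{n\ge1}\in\ell_2,\qquad\sigma(a)=\sum_{n\ge1}2^{-n}a_n,\qquad N(a)=\max\{|\sigma(a)|,\|Ba\|_2\},
\]
and $\|a\|=\|a\|_1+N(a)$. On bounded sets $\sigma$ and $B$ are $w^*$-to-norm continuous, so $\|\cdot\|$ is dual to an equivalent norm on $c$. The new norm is L-embedded, because $\sigma^{**}$ and $B^{**}$ vanish on the second summand of $\ell_1^{**}=\ell_1\oplus_1c_0^\perp$. On the positive cone $N=\sigma$, so the norm is additive there. Since $\|e_0^*\|=1$, the vectors $e_n^*/(1+2^{-n})$, $n\ge1$, satisfy condition (3). Hence $X^*$ lacks the $w^*$-FPP.

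If a quotient of $X$ contained a predual of $\ell_1$, norm-preserving extensions would give an isometric $\ell_1$-basis $(b_n)$ in $X^*$. Then $N(\sum s_nb_n)=\sum|s_n|N(b_n)$ for all $s\in\ell_1$. As $\ker N=\mathbb Re_0^*$, at most one $N(b_n)$ vanishes. So the reflexive space $\mathbb R\oplus_\infty\ell_2$ would contain $\ell_1$, which is impossible.

To treat isometries, we first show the following: \emph{if $E\subset X^*$ is a subspace of dimension at least $4$ and $U:E\to X^*$ is a linear isometry, then $\|BUb\|_2=\|Bb\|_2$ for all $b\in E$.} By continuity we may assume $Bb\ne0$. Since $\dim B(E\cap\ker\sigma)\ge2$, there is $a\in E\cap\ker\sigma$ such that $Ba$ and $Bb$ are linearly independent. Put
\[
Q(s)=\|B(a+sb)\|_2^2,\qquad\widetilde Q(s)=\|BU(a+sb)\|_2^2 .
\]
On some interval $(0,\delta)$ we have $N(a+sb)=\sqrt{Q(s)}$, while $N(U(a+sb))$ is smooth and is either affine or equal to $\widetilde Q(s)^{1/2}$. The difference of these two functions is $\|U(a+sb)\|_1-\|a+sb\|_1$, whose second distributional derivative is a purely atomic measure. So their second derivatives agree on $(0,\delta)$. Now $(\sqrt Q)''=\Delta Q^{-3/2}$, where $\Delta>0$ is the Gram determinant of $Ba,Bb$. This excludes the affine case. The analogous formula for $\widetilde Q$ gives $\widetilde Q=\kappa Q$ for a constant $\kappa$, and then $\sqrt\kappa=1$. Comparing leading coefficients proves the assertion.

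Let $T$ be an isometry of a nonempty $w^*$-compact convex set $C$ into itself. By Brouwer's theorem we may assume that $C$ is infinite-dimensional. Any two points $x^*,y^*\in C$ lie in a polytope of dimension at least $4$ contained in $C$. Since $X^*$ has the RNP, the restriction of $T$ to this polytope is differentiable almost everywhere \cite[Chapter 6]{BL}, and its derivatives are linear isometries. Integrating along almost every segment parallel to $x^*-y^*$ and using continuity, we get
\[
\|B(Tx^*-Ty^*)\|_2\le\|B(x^*-y^*)\|_2 .
\]
So $T$ induces a continuous self-mapping of the compact convex set $B(C)$, which has a fixed point $b$ by Schauder's theorem. As $\ker B=\mathbb Re_0^*$, the set $C\cap B^{-1}(b)$ is a compact segment. It is mapped into itself by $T$, and hence it contains a fixed point.
\end{example}

\begin{rem}
The assumption that $X^*$ is L-embedded cannot be dropped from Theorem \ref{main}. Lim \cite{Lim} showed that $\ell_1=c_0^*$ with the norm $\max\{\|a^+\|_1,\|a^-\|_1\}$ lacks the $w^*$-FPP. Let an asymptotically isometric $\ell_1$-basis $(x_n^*)$ of this space converge coordinatewise to $a$. Along a subsequence, the $\ell_1$-norms of the positive and negative parts of $x_n^*-a$ tend to limits $\beta^+$ and $\beta^-$. Then $\|a^\pm\|_1+\beta^\pm\le1$ and $\beta^++\beta^-=\lim_m\lim_n\|x_m^*-x_n^*\|=2$. So $a=0$, and condition (3) fails.
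\end{rem}

The equivalence of (1) and (2) makes sense without any assumption on $X^*$. We do not know whether, in an arbitrary dual space, the $w^*$-FPP for affine nonexpansive mappings implies the $w^*$-FPP.

\end{document}
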